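\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\calz}{{\mathcal Z}}

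\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{sit}[theorem]{}
\newenvironment{nsit}[1]{\begin{sit}\textit{#1}}{\end{sit}}
\numberwithin{equation}{theorem}

\begin{document}

\title[Desingularization by Linear Resolutions]{Non-commutative
Desingularization of Determinantal Varieties by Linear Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C14, 14A22; Secondary: 13D02, 14M12, 16E10}

\begin{abstract}
Buchweitz, Leuschke and Van den Bergh proved that the sum of the
cokernels of the exterior powers of a generic matrix has a
Cohen--Macaulay endomorphism ring of finite global dimension. We give a
short proof, over any field, based on Koszul complexes and the
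cohomology of line bundles on projective space. It uses no
representation theory and no derived equivalences.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Fix a field $K$ and integers $n\ge m\ge1$. Over the polynomial ring
$S=K[x_{ij}]$ in $mn$ variables, consider the map $\phi\colon S^n\to
S^m$ with matrix $(x_{ij})$, and write $R$ for $S$ modulo the
$(m\times m)$-minors of $\phi$. The main theorem of Buchweitz, Leuschke
and Van den Bergh in \cite{BLV1} produces from the exterior powers of
$\phi$ a \emph{non-commutative desingularization} of $\Spec R$. Our
purpose is to give a simpler proof of it.

\begin{main}[Thms.\ \ref{thm:mcm}, \ref{thm:end}, \ref{thm:gldim}]
\label{thm:A}
Let $M=\bigoplus_{a=1}^m M_a$, where $M_a=\cok\W^a\phi$. Then $M$ and
$E=\End_R(M)$ are maximal Cohen--Macaulay $R$-modules, and the global
dimension of $E$ is finite, indeed at most $\dim R+m-1$.
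\end{main}

We keep the geometric setting of \cite{BLV1}. Let $\calz$ be the variety
of pairs consisting of a hyperplane in $K^m$ and a linear map from $K^n$
into that hyperplane, and let $p\colon\calz\to\PP=\PP^{m-1}$ be the
projection. Put
\[
\calb=\bigoplus_{a=1}^m\Omega_\PP^{a-1}(a)\,,\qquad \calt=p^*\calb\,.
\]
The argument also proves the geometric form of the result,
\cite[Theorem C]{BLV1}.

\begin{main}[Thms.\ \ref{thm:mcm}, \ref{thm:sections}, \ref{thm:end},
\S\ref{sit:conclusion}]
\label{thm:B}
The bundle $\calt$ is tilting: $\Ext^j_\calz(\calt,\calt)=0$ for $j>0$,
and every complex $\calc$ of quasi-coherent sheaves with
$\Ext^\bullet_\calz(\calt,\calc)=0$ is exact. In addition
$\mathbf R\Gamma(\calz,\calt)\cong M$ and $\End_\calz(\calt)\cong E$.
\end{main}

The original proof determines the cohomology of all twists of
$\calb^\vee\otimes\calb$, and converts it into free resolutions by a
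degeneracy criterion for spectral sequences \cite[\S\S3--5]{BLV1}. The
simplest earlier proof that we know is a second one by the same authors
\cite[\S3]{BLV2}, which covers minors of any size. It filters
$p_*(\calt^\vee\otimes\calt)$ by means of the characteristic-free Cauchy
and Littlewood--Richardson rules, applies a vanishing theorem derived in
\cite{BLV3} from Kempf vanishing, and obtains the depth of $E$ from
Grothendieck duality. Both proofs identify $E$ with $\End_\calz(\calt)$
by a reflexivity argument, and both quote tilting theory
\cite[Theorem 7.6]{HV} for the global dimension. Related constructions
are given in \cite{WZ} and, in characteristic zero, in \cite{SV}.

\medskip

Our starting point is that $\calb$ has a \emph{linear resolution} and
that $\calb^\vee\cong\calb(-1)$. Hence $\calb^\vee\otimes\calb$ has a
linear resolution too, which gives one inequality for the degrees in
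which its twists can have cohomology. Since the bundle is self-dual,
Serre duality gives a second one (Proposition~\ref{prop:band}). The
first inequality yields the vanishing of $\Ext^{>0}(\calt,\calt)$, the
second the Cohen--Macaulay property. The identification of $E$ is then an
adjunction, and the bound on its global dimension follows by dimension
shifting. None of the tools listed in the previous paragraph is needed.
We also assume nothing about $R$ or the $M_a$; in particular the
Eagon--Northcott and Buchsbaum--Rim complexes do not enter.

Several ingredients are borrowed, though we prove what we use. The two
halves of the Koszul complex in \S\ref{sit:koszul} are also the basic
tool of \cite[\S3]{BLV1}. Tensoring linear resolutions is the usual proof
that Castelnuovo--Mumford regularity is subadditive
\cite[Prop.~1.8.9]{Laz}. Lemma~\ref{lem:bott} is part of Bott's formula,
and Lemma~\ref{lem:tor} is a case of the Kempf--Weyman geometric
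technique \cite[Theorem 5.1.2]{Wey}. Pulling back a module and dividing
by torsion, as in Theorem~\ref{thm:end}, is familiar from the McKay
correspondence \cite{AV}. Section~\ref{sect:gldim} is a direct version,
for this bundle, of the principle that tilting preserves finite global
dimension; see \cite{HV,KK}.

We treat only maximal minors. The quiver presentation of $E$ and the
moduli description of $\calz$, which \cite{BLV1} establishes after the
main theorem, are not discussed here.

\section{Notation}

If $m=1$ then $R=M=E=K$ and $\calz$ is a point, so we assume $m\ge2$.

\medskip
\noindent
\begin{tabular}{p{.18\linewidth}p{.74\linewidth}}
\bfseries Symbol & \bfseries Meaning\\
$F$, $G$ & $K^m$ and $K^n$, so that
  $\phi\colon G\otimes S\to F\otimes S$\\
$N_d$ & the degree $d$ part of a graded $S$-module, with
  $\deg x_{ij}=1$\\
$\PP$ & $\Proj\Sym F$, the space of hyperplanes in $F$\\
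$\calu$ & $\Omega^1_\PP(1)=\ker(F\otimes\calo_\PP\to\calo_\PP(1))$, of
  rank $m-1$\\
$V(t)$ & $V\otimes\calo_\PP(t)$, for a vector space $V$\\
$\calb_a$, $\calb$ & $(\W^{a-1}\calu)(1)=\Omega^{a-1}_\PP(a)$ and
  $\bigoplus_{a=1}^m\calb_a$\\
$\cale$ & the self-dual bundle $\calb^\vee\otimes\calb$\\
$\calt_a$, $\calt$ & $p^*\calb_a$ and $p^*\calb$\\
$\Gamma$ & global sections on $\calz$\\
$\delta$ & $(m-1)(n+1)=mn-(n-m+1)$
\end{tabular}
\[
\xymatrix{
\calz\ar@{^{(}->}[r]\ar[d]_q\ar@/^4ex/[rr]^p &
 \caly=\PP\times\Spec S\ar[r]\ar[d] & \PP\\
\Spec R\ar@{^{(}->}[r] & \Spec S
}
\]

\section{Linear Resolutions of Bundles of Differential Forms}

\begin{nsit}{The two halves of the Koszul complex.}\label{sit:koszul}
Taking exterior powers in $0\to\calu\to
F\otimes\calo_\PP\to\calo_\PP(1)\to0$ gives exact sequences
\begin{equation}\label{eq:basic}
0\to\W^a\calu\to\W^aF\otimes\calo_\PP\to\calb_a\to0\,,
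\qquad \W^a\calu=\calb_{a+1}(-1)\,.
\end{equation}
For $1\le a\le m$, their twists splice together to exact sequences
\begin{gather}
0\to\W^mF(a-m)\to\cdots\to\W^{a+1}F(-1)\to\W^aF\otimes\calo_\PP
 \to\calb_a\to0\,,\label{eq:left}\\
0\to\calb_a\to\W^{a-1}F(1)\to\W^{a-2}F(2)\to\cdots\to\calo_\PP(a)\to0\,.
 \label{eq:right}
\end{gather}
In particular $\calb_m\cong\calo_\PP$, so each $\calb_a$ is a direct
summand of $\cale$. Exterior multiplication
$\calb_a\otimes\W^{m-a}\calu\to\calb_m$ is a perfect pairing, whence
\begin{equation}\label{eq:dual}
\calb_a^\vee\cong\W^{m-a}\calu\qquad\text{and}\qquad
\calb^\vee\cong\calb(-1)\,.
\end{equation}
\end{nsit}

Recall that $H^j(\PP,\calo_\PP(t))$ is zero unless $j=0$ and $t\ge0$, or
$j=m-1$ and $t\le-m$. The next statement is the heart of the proof.

\begin{prop}\label{prop:band}
If $0\le d\le n$ and $H^j(\PP,\cale(-d))\ne0$, then
\[
0\le d-j\le n-m+1\,.
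\]
\end{prop}

\begin{proof}
By \eqref{eq:left}, the bundle $\calb$ has a finite resolution whose
$i^\text{th}$ term is a sum of copies of $\calo_\PP(-i)$. Tensoring this
resolution with itself, we see that $\cale\cong\calb\otimes\calb(-1)$ has
a finite resolution whose $i^\text{th}$ term $\call_i$ is a sum of copies
of $\calo_\PP(-i-1)$.

Let $d$ be any integer and suppose $H^j(\cale(-d))\neq0$ with $j>0$. By
dimension shifting, $H^{j+i}(\call_i(-d))\ne0$ for some $i\ge0$. Then
$j+i=m-1$ and $i+1+d\ge m$, so $d\ge j$. Thus for every integer $d$,
\begin{equation}\label{eq:regular}
H^j(\cale(-d))\ne0\quad\Longrightarrow\quad j=0\ \text{ or }\ j\le d\,.
\end{equation}
For $d\ge0$ this is the first inequality. By Serre duality the hypothesis
also gives $H^{m-1-j}(\cale(d-m))\ne0$. Applying \eqref{eq:regular} to
this group, we find $j=m-1$ or $d-j\le1$. As $d\le n$ and $m\le n$,
either alternative implies the second inequality.
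\end{proof}

To recognize the modules $M_a$ we need one small computation.

\begin{lemma}\label{lem:bott}
For $0\le d\le m$, the only non-zero groups $H^j(\PP,\calb_a(-d))$ are
$H^0(\calb_a)\cong\W^aF$, via \eqref{eq:basic}, and
$H^{a-1}(\calb_a(-a))\cong K$.
\end{lemma}

\begin{proof}
Twist \eqref{eq:left} by $-d$ if $d<a$, and \eqref{eq:right} if $d\ge a$.
All terms other than $\calb_a(-d)$ are then sums of line bundles
$\calo_\PP(t)$ with $-m<t\le0$, and have no cohomology unless $t=0$. The
value $t=0$ occurs only for the term $\W^aF\otimes\calo_\PP$ of
\eqref{eq:left} when $d=0$, and for the last term of \eqref{eq:right}
when $d=a$.
\end{proof}

\section{Global Sections on the Incidence Variety}

\begin{nsit}{The variety $\calz$.}\label{sit:Z}
Inside $\caly$, the variety $\calz$ is the zero scheme of the composite
\[
G\otimes\calo_\caly\xrightarrow{\ \phi\ }F\otimes\calo_\caly
\longrightarrow\calo_\caly(1)\,.
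\]
It is the total space of the vector bundle $G^\vee\otimes\calu$ on $\PP$,
so it is smooth and irreducible, of dimension $\delta$ and of codimension
$n$ in $\caly$. Hence $\calo_\calz$ is resolved by the Koszul complex
with terms $\W^dG\otimes\calo_\caly(-d)$, $0\le d\le n$. The differential
of this complex is linear in the $x_{ij}$.

On $\calz$ the map $\phi$ factors as
\begin{equation}\label{eq:factor}
G\otimes\calo_\calz\xrightarrow{\ \psi\ }p^*\calu\subset
F\otimes\calo_\calz\,,
\end{equation}
and $\psi$ is surjective on a dense open set because $n\ge m-1$. The
maximal minors therefore vanish on $\calz$, and we have a projective
morphism $q\colon\calz\to\Spec R$. It is surjective, since the image of a
matrix of rank less than $m$ lies in a hyperplane. Consequently $\dim
R\le\delta$, and $\Gamma$ takes coherent sheaves to finitely generated
$R$-modules.
\end{nsit}

\begin{lemma}\label{lem:tor}
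Let $\calv$ be a direct summand of $\cale$. Then
$H^j(\calz,p^*\calv)=0$ for $j>0$, and $\Gamma(p^*\calv)$ is a graded
$S$-module with $\Gamma(p^*\calv)_0=H^0(\PP,\calv)$ and
\[
\Tor^S_k(\Gamma(p^*\calv),K)_d\cong H^{d-k}(\PP,\calv(-d))\otimes\W^dG\,.
\]
\end{lemma}

\begin{proof}
Tensor the Koszul resolution of $\calo_\calz$ with the pullback of
$\calv$, and take \v Cech cochains for the standard affine cover of
$\PP$. The resulting double complex has the term
\[
\check C^j(\PP,\calv(-d))\otimes\W^dG\otimes S
\]
in cohomological degree $j-d$; we grade this free $S$-module by placing
its generators in degree $d$. The total complex $C$ is a bounded complex
of graded free $S$-modules with cohomology $H^\bullet(\calz,p^*\calv)$,
and its part of internal degree zero is $\check C^\bullet(\PP,\calv)$.

By the first inequality in Proposition~\ref{prop:band}, the cohomology of
the \v Cech differential lies in total degrees $j-d\le0$. Hence so does
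that of $C$, which proves the vanishing. Thus $C$ is quasi-isomorphic to
$\Gamma(p^*\calv)$, and $H^{-k}(C\otimes_SK)$ is the required $\Tor_k$.
In $C\otimes_SK$ the Koszul differential is zero and only the \v Cech
differential remains. This gives the formula.
\end{proof}

\begin{theorem}\label{thm:mcm}
For $j>0$ we have $\Ext^j_\calz(\calt,\calt)=0$ and $H^j(\calz,\calt)=0$.
The $R$-modules $\End_\calz(\calt)$ and $\Gamma(\calt)$ are maximal
Cohen--Macaulay, and $\dim R=\delta$.
\end{theorem}

\begin{proof}
We have $\Ext^j_\calz(\calt,\calt)=H^j(\calz,p^*\cale)$, so
Lemma~\ref{lem:tor} for $\calv=\cale$ and $\calv=\calb$ gives the
vanishing. Together with the second inequality in
Proposition~\ref{prop:band}, it shows that
$\Tor_k^S(\Gamma(p^*\calv),K)=0$ for $k>n-m+1$. By the
Auslander--Buchsbaum formula, the two non-zero graded $R$-modules in
question have depth at least $mn-(n-m+1)=\delta\ge\dim R$.
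\end{proof}

\section{From Geometry Back to Algebra}

\begin{theorem}\label{thm:sections}
The map $\epsilon\colon\W^aF\otimes S\to\Gamma(\calt_a)$ obtained from
\eqref{eq:basic} induces an isomorphism $M_a\cong\Gamma(\calt_a)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tor} to $\calb_a$. Since $\dim\PP=m-1$, only the
degrees $0\le d\le m$ contribute to $\Tor_0$ and $\Tor_1$. So by
Lemma~\ref{lem:bott}, $\Tor_0$ is $\W^aF$ in degree $0$ and $\Tor_1$ is
$\W^aG$ in degree $a$. In other words $\epsilon$ is a minimal free cover,
and its kernel is generated by $(\ker\epsilon)_a$, a vector space of
dimension $\binom na$.

By \eqref{eq:factor} and \eqref{eq:basic}, the $\binom na$ columns of
$\W^a\phi$ belong to this space. They are linearly independent over $K$,
because distinct $(a\times a)$-minors have no monomial in common. Hence
they generate $\ker\epsilon$.
\end{proof}

\begin{theorem}\label{thm:end}
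Taking global sections gives an isomorphism of $R$-algebras
$\End_\calz(\calt)\to\End_R(M)=E$.
\end{theorem}

\begin{proof}
Both $q^*M_a$ and $\calt_a$ are quotients of $\W^aF\otimes\calo_\calz$,
the first by the image of $\W^a\psi$ and the second by $p^*\W^a\calu$.
The natural map $q^*M_a\to\calt_a$ is therefore surjective with kernel
$\cok\W^a\psi$. This kernel is a torsion sheaf by \S\ref{sit:Z}, so it
has no non-zero map to the vector bundle $\calt$. It follows that
\[
\Hom_\calz(\calt,\calt)\cong\Hom_\calz(q^*M,\calt)
\cong\Hom_R(M,\Gamma(\calt))\cong\Hom_R(M,M)\,,
\]
and the composite sends $f$ to $\Gamma(f)$.
\end{proof}

\section{The Global Dimension}\label{sect:gldim}

\begin{nsit}{Resolving the ample line bundles.}
Locally $\calu$ is spanned by $m-1$ members of a basis of
$F\otimes\calo_\PP$. The Koszul complex $\W\calu\otimes\Sym F$ therefore
resolves $\bigoplus_{c\ge0}\calo_\PP(c)$. Pull back its strand of degree
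$c\ge0$ to $\calz$. Since $p^*\W^i\calu\cong\calt_{m-i}^\vee$ by
\eqref{eq:dual}, we get an exact sequence
\begin{equation}\label{eq:ample}
0\to\calt_1^\vee\otimes\Sym^{c-m+1}F\to\cdots\to
\calt_m^\vee\otimes\Sym^cF\to\calo_\calz(c)\to0\,,
\end{equation}
in which negative symmetric powers are zero.
\end{nsit}

We use two standard facts. The left and right global dimensions of a ring
that is noetherian on both sides coincide, and can be computed on
finitely generated modules \cite{Aus}. This applies to $E$, which is
finite over $R$. Secondly, on a smooth variety of dimension $\delta$ the
groups $\Ext^j$ between coherent sheaves vanish for $j>\delta$.

\begin{theorem}\label{thm:gldim}
The global dimension of $E$ is at most $s=\delta+m-1$.
\end{theorem}

\begin{proof}
Let $P_\bullet$ be a resolution of a finitely generated right $E$-module
by free modules of finite rank. We must show that $\cok(P_{s+1}\to P_s)$
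is projective. The differentials are matrices over $E=\End_\calz(\calt)$,
so $P_\bullet=\Hom_\calz(\calt,\calp_\bullet)$ for a complex
$\calp_\bullet$ whose terms are finite sums of copies of $\calt$.

We claim that \emph{$\calp_\bullet$ is exact in degrees $k\ge m$}. Tensor
\eqref{eq:ample} with the terms of $\calp_\bullet$. The sheaves
$\calt_a^\vee\otimes\calp_k$ have no higher cohomology by
Theorem~\ref{thm:mcm}, so taking global sections yields an exact sequence
of complexes
\[
0\to A^1_\bullet\to\cdots\to A^m_\bullet\to\Gamma(\calp_\bullet(c))\to0\,,
\qquad
A^a_\bullet=\Hom_\calz(\calt_a,\calp_\bullet)\otimes\Sym^{c-m+a}F\,.
\]
Each $\Hom_\calz(\calt_a,\calp_\bullet)$ is a direct summand of
$P_\bullet$ as a complex of vector spaces, so the $m$ complexes
$A^a_\bullet$ have homology only in degree zero. Hence
$H_k(\Gamma(\calp_\bullet(c)))=0$ for all $k\ge m$ and $c\ge0$. For fixed
$k$ and large $c$, Serre's theorems for the projective morphism $q$ show
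that this group equals $\Gamma(\calh_k(\calp_\bullet)(c))$ and generates
the sheaf $\calh_k(\calp_\bullet)(c)$. The claim follows.

Put $\calc_k=\cok(\calp_{k+1}\to\calp_k)$. By the claim we have exact
sequences
\begin{equation}\label{eq:syzygy}
0\to\calc_{k+1}\to\calp_k\to\calc_k\to0\qquad(k\ge m-1)\,.
\end{equation}
Since $\Ext^{>0}_\calz(\calt,\calp_k)=0$, dimension shifting in the
second variable gives
\begin{equation}\label{eq:acyclic}
\Ext^j_\calz(\calt,\calc_k)\cong
\Ext^{j+\delta}_\calz(\calt,\calc_{k+\delta})=0
\qquad(j>0,\ k\ge m-1)\,.
\end{equation}
This in turn permits dimension shifting in the first variable:
\[
\Ext^1_\calz(\calc_s,\calc_{s+1})\cong
\Ext^{1+\delta}_\calz(\calc_{m-1},\calc_{s+1})=0\,.
\]
So \eqref{eq:syzygy} splits for $k=s$. By \eqref{eq:acyclic} the functor
$\Hom_\calz(\calt,-)$ is exact on the sequences \eqref{eq:syzygy}, whence
$\cok(P_{s+1}\to P_s)\cong\Hom_\calz(\calt,\calc_s)$. This is a direct
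summand of $P_s$, hence projective.
\end{proof}

\begin{nsit}{Conclusion.}\label{sit:conclusion}
Theorem~\ref{thm:A} is now proved: it is the combination of
Theorems~\ref{thm:mcm}, \ref{thm:sections}, \ref{thm:end}
and~\ref{thm:gldim}.

Of Theorem~\ref{thm:B} only the statement about $\calc$ remains. Suppose
$\Ext^\bullet_\calz(\calt,\calc)=0$. Tensoring \eqref{eq:ample} with
$\calc$ shows that the hypercohomology $H^\bullet(\calz,\calc(c))$
vanishes for all $c\ge0$. For $0\neq y\in F$, the open set $\calz_y$ on
which $y$ generates $\calo_\calz(1)$ is affine, and
\[
H^\bullet(\calz_y,\calc)=\varinjlim_c H^\bullet(\calz,\calc(c))=0\,,
\]
the limit being taken along multiplication by $y$. These open sets cover
$\calz$, so $\calc$ is exact.\qed
\end{nsit}

\end{document}
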